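\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersion Estimates]{A Short Proof of the Dispersion Estimate for Spherical Schr\"odinger Equations with Critical Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersion estimate of Holzleitner, Kostenko, and Teschl for perturbed radial Schr\"odinger operators with angular momentum $l=-\frac12$. A single Volterra equation, solved in the Wiener algebra, controls all energies at once. As a complement, we show that the estimate also holds when there is a resonance at zero.
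\end{abstract}

\maketitle

\section{Introduction}

For radial data, the two-dimensional Schr\"odinger equation with a real, rotation invariant potential reduces to
\begin{equation}\label{Schr}
\I\dot\psi(t,x)=\tau\psi(t,x),\quad \tau:=-\frac{d^2}{dx^2}-\frac{1}{4x^2}+q(x),\quad (t,x)\in\R\times\R_+.
\end{equation}
The centrifugal term is $l(l+1)/x^2$ at the critical value $l=-\frac12$, where the powers $x^{l+1}$ and $x^{-l}$ merge and a logarithm appears. Write $W(f,g)=fg'-f'g$, and let $H$ be the self-adjoint realization of $\tau$ in $L^2(\R_+)$ with the Friedrichs condition
\begin{equation}\label{bc}
\lim_{x\to0}W(\sqrt x,f(x))=0.
\end{equation}
Up to a factor, $\tau\phi=0$ has one nontrivial solution satisfying \eqref{bc}. Following \cite[Definition~2.17]{HKT}, we speak of a \emph{resonance at $0$} if this solution is $\OO(\sqrt x)$ as $x\to\infty$. The projection onto the continuous subspace of $H$ is denoted by $P_c(H)$.

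Our aim is a simple proof of the following result of Holzleitner, Kostenko, and Teschl \cite[Theorem~1.1]{HKT}, who state it for $t\to\infty$.

\begin{theorem}\label{Main}
Let $q$ be real with
\begin{equation}\label{hyp}
\int_0^1|q(x)|\,dx+\int_1^\infty x\log^2(1+x)|q(x)|\,dx<\infty.
\end{equation}
If $H$ has no resonance at $0$, then
\begin{equation}\label{full}
\big\|\E^{-\I tH}P_c(H)\big\|_{L^1(\R_+)\to L^\infty(\R_+)}\le C|t|^{-1/2},\qquad t\ne0.
\end{equation}
\end{theorem}

Estimates of this kind were proved on the line in \cite{wed,GS,EKMT}. On the half-line they were proved in \cite{wed2} for $l=0$, in \cite{kotr} for $q\equiv0$, and in \cite{ktt} for $l>-\frac12$. The only earlier proof of Theorem~\ref{Main} known to us is the one in \cite{HKT}. It treats high energies by a Born series and splits the low energy kernel into spatial regions. The low energy part requires pointwise bounds for solutions, for the Jost function, and for their derivatives in the spectral parameter. It also requires kernel estimates for the Gelfand--Levitan and Marchenko transformation operators.

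None of these steps is needed here. We vary constants with respect to the unperturbed solutions
\[
\sqrt x\,J_0(kx)\quad\text{and}\quad \sqrt x\Big(\frac\pi2Y_0(kx)+\log\Big(\E+\frac1k\Big)J_0(kx)\Big).
\]
The logarithmic coefficient cancels the singularity of $Y_0$ at $k=0$ and stays bounded as $k\to\infty$. As functions of $k\in[0,\infty)$, both solutions have Wiener norm $\OO(1+\sqrt x\log(1+x))$, and the square of this is comparable to the weight in \eqref{hyp}. One iteration in the Wiener algebra therefore controls the regular solution for all $k$ and $x$. Wiener's lemma then takes care of its normalization.

Several ideas are borrowed. The use of Wiener's lemma for dispersive decay comes from \cite{GS,EKMT} (see \cite{bec} for an operator-valued version in two dimensions), and Lemma~\ref{lem:vdC} is from \cite{EKMT}. The dilation invariance of the Wiener norm is applied to Bessel functions in \cite{ktt} and \cite[Lemma~3.4]{HKT}. Bounding Fourier transforms of solutions in $L^1$ by iteration is classical for $l=0$, see \cite{DT}. Our contribution is to run such an iteration in the basis above. We take for granted only classical formulas for Bessel functions, Wiener's lemma on the line, and textbook Sturm--Liouville theory \cite[Chapter~9]{tschroe}.

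With one more step, the method also covers the case excluded in \cite{HKT}.

\begin{theorem}\label{thm:res}
Under \eqref{hyp}, the estimate \eqref{full} also holds if $H$ has a resonance at $0$.
\end{theorem}

Section~\ref{sec:sol} constructs the regular solution, and Section~\ref{sec:nonres} deduces Theorem~\ref{Main}. Section~\ref{sec:res} proves Theorem~\ref{thm:res} and is not used elsewhere. Three standard lemmas on the Wiener algebra are proved in Appendix~\ref{app:W}, and the Bessel formulas are listed in Appendix~\ref{app:B}.

\section{Properties of solutions}\label{sec:sol}

From now on we assume \eqref{hyp}. Constants $C$ depend only on $q$, and $z^*$ is the complex conjugate of $z$.

Let $\cA$ be the Wiener algebra of the half-line. It consists of the functions
\begin{equation}\label{defA}
a(k)=c+\int_\R\E^{\I kp}\hat a(p)\,dp,\quad k\ge0,\qquad c\in\C,\ \hat a\in L^1(\R),
\end{equation}
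and $\|a\|$ is the infimum of $|c|+\|\hat a\|_{L^1}$ over all such representations. As a quotient of the unital Wiener algebra of the line, $\cA$ is a Banach algebra. Its elements are continuous on $[0,\infty]$, with $a(\infty)=c$ and $|a(k)|\le\|a\|$. The norm is preserved by conjugation and by the dilations
\[
a_x(k):=a(kx),\qquad x>0.
\]
If $a(\infty)=0$, it is also preserved by multiplication with $\E^{\I kx}$. The last two operations dilate and translate $\hat a$, so they are strongly continuous in $x$. Functions given only for $k>0$ are extended to $k=0$ by continuity.

\subsection{The unperturbed solutions}

For $k>0$ put
\begin{align*}
L(k)&=\log(\E+1/k), & N(k)&=\tfrac\pi2Y_0(k)-\log(k)J_0(k),\\
g(k)&=k^{-1/2}\log(1+\E k), & h(k)&=\sqrt k\,\E^{-\I k}H_0^{(1)}(k).
\end{align*}

\begin{lemma}\label{lem:five}
The functions $J_0$, $N$, $g$, $1/L$, and $h$ belong to $\cA$. The first three vanish at $\infty$, and $|h(\infty)|=\sqrt{2/\pi}$.
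\end{lemma}

\begin{proof}
By \eqref{Poisson}, $J_0$ and $N$ are Fourier transforms of integrable functions supported in $[-1,1]$. The functions $g$, $1/L$, and $\rho(k):=(1+\I/k)^{-1/2}$ are smooth and bounded on $(0,\infty)$. Their second derivatives are $\OO(k^{-2}\log^{-2}k)$ as $k\to0$ and $\OO(k^{-5/2}\log k)$ as $k\to\infty$. Hence they lie in $\cA$ by Lemma~\ref{lem:Polya}. Finally, \eqref{Hankel} expresses $h$ as an integral of dilates of $\rho$ against an integrable weight. This gives $h\in\cA$ and the value of $h(\infty)$.
\end{proof}

Consider the real solutions
\[
u(k,x)=\sqrt x\,J_0(kx),\qquad v(k,x)=\sqrt x\Big(\frac\pi2Y_0(kx)+L(k)J_0(kx)\Big)
\]
of $-f''-\frac1{4x^2}f=k^2f$. Since $L(k)+\log k=\log(1+\E k)$, we have
\begin{equation}\label{v}
v(k,x)=\sqrt x\,N(kx)+\log(x)\,u(k,x)+\log(1+\E k)\,u(k,x).
\end{equation}
Thus $u$ and $v$ extend to the solutions $\sqrt x$ and $\sqrt x(N(0)+\log x)$ at $k=0$. For all $k\ge0$ we have $W(u,v)=1$. As $J_0$ and $N$ are entire, \eqref{v} also shows that
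\begin{equation}\label{bcuv}
W(\sqrt x,u)\to0,\qquad W(\sqrt x,v)\to1,\qquad x\to0.
\end{equation}

\begin{lemma}\label{lem:uv}
The maps $x\mapsto u(\cdot,x)$ and $x\mapsto v(\cdot,x)$ are continuous from $\R_+$ to $\cA$. Moreover, $u(\infty,x)=v(\infty,x)=0$ and
\[
\|u(\cdot,x)\|\le\sqrt x\le Cw(x),\qquad\|v(\cdot,x)\|\le Cw(x),\qquad w(x):=1+\sqrt x\log(1+x).
\]
\end{lemma}

\begin{proof}
The claims about $u$ follow by dilation, since $\|J_0\|\le1$ by \eqref{Poisson}. The last term in \eqref{v} equals $\re\big(\E^{\I kx}g(k)h(kx)\big)$, and $g(\infty)=0$. So all three terms in \eqref{v} are continuous in $x$ with values in $\cA$ and vanish at $k=\infty$, and
\[
\|v(\cdot,x)\|\le\sqrt x\,\|N\|+\sqrt x\,|\log x|+\|g\|\,\|h\|\le Cw(x).\qedhere
\]
\end{proof}

\subsection{The regular solution}

We seek a solution of $\tau\phi=k^2\phi$ in the form
\begin{equation}\label{phi}
\phi(k,x)=A(k,x)u(k,x)+B(k,x)v(k,x).
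\end{equation}
Variation of constants suggests the following equation for $Z=(A,B)^\top$:
\begin{equation}\label{Volt}
Z(\cdot,x)=\begin{pmatrix}1\\0\end{pmatrix}+\int_0^xM(\cdot,y)Z(\cdot,y)q(y)\,dy,\qquad
M=\begin{pmatrix}-uv&-v^2\\u^2&uv\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:AB}
Equation \eqref{Volt} has a solution $x\mapsto Z(\cdot,x)$ which is continuous and bounded from $[0,\infty]$ to $\cA^2$. It is real-valued and has the following properties.
\begin{enumerate}
\item[(i)] For every $k\ge0$, \eqref{phi} is a nontrivial solution of $\tau\phi=k^2\phi$ satisfying \eqref{bc}.
\item[(ii)] The limits $a:=A(\cdot,\infty)$ and $b:=B(\cdot,\infty)$ have no common zero, and $a(\infty)=1$, $b(\infty)=0$.
\item[(iii)] For $x\ge1$,
\begin{equation}\label{tail}
\|b-B(\cdot,x)\|\le C\int_x^\infty y\log(1+y)|q(y)|\,dy\le\frac{C}{\log(1+x)}.
\end{equation}
\end{enumerate}
\end{lemma}

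\begin{proof}
By Lemma~\ref{lem:uv}, $M(\cdot,y)$ acts on $\cA^2$ with norm at most $Cw(y)^2$. By \eqref{hyp},
\[
Q:=\int_0^\infty\|M(\cdot,y)\|\,|q(y)|\,dy<\infty.
\]
The $n$-th term of the iteration series for \eqref{Volt} is real-valued, continuous on $[0,\infty]$, and of norm at most $Q^n/n!$. Hence the series converges uniformly to a solution.

Now fix $k\ge0$ and evaluate \eqref{Volt} at $k$. We get the linear system $Z'=qMZ$ in $\R^2$, whose coefficients are integrable on $\R_+$. Since $Z(k,0)\ne0$, Gronwall's inequality shows that $Z(k,x)\neq0$ for all $x\in[0,\infty]$. Together with $M(\infty,y)=0$, this gives (ii).

The system reads $A'=-qv\phi$, $B'=qu\phi$. Thus $A'u+B'v=0$ and $A'u'+B'v'=q\phi$, so that $\phi'=Au'+Bv'$ and $\tau\phi=k^2\phi$. The solution is nontrivial because $Z\ne0$, and \eqref{bc} follows from \eqref{bcuv} and $B(k,0)=0$. This proves (i). Finally, (iii) follows from
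\begin{equation}\label{B}
B(\cdot,x)=\int_0^x(u\phi)(\cdot,y)q(y)\,dy,\qquad\|(u\phi)(\cdot,y)\|\le C\sqrt y\,w(y).\qedhere
\end{equation}
\end{proof}

\subsection{The Jost function}

For $k>0$ set
\[
F(k,x)=A(k,x)+\Big(L(k)+\frac{\I\pi}2\Big)B(k,x),\qquad F(k)=F(k,\infty).
\]
The function $F(k)$ plays the role of the normalized Jost function. By Lemma~\ref{lem:AB}~(ii), it has no zeros in $(0,\infty]$. Since $H_0^{(1)}=J_0+\I Y_0$, formula \eqref{phi} becomes
\begin{equation}\label{rep}
\sqrt k\,\phi(k,x)=\re\big(\E^{\I kx}h(kx)F(k,x)^*\big).
\end{equation}

\begin{lemma}\label{lem:F}
The functions $F(\cdot,x)/L$, $x\in[0,\infty]$, are bounded in $\cA$. If $b(0)\ne0$, then $L/F\in\cA$. If $b(0)=0$, there is a resonance at $0$.
\end{lemma}

\begin{proof}
The first claim holds because $F(\cdot,x)/L=B+(A+\frac{\I\pi}2B)/L$ and $1/L\in\cA$. For $x=\infty$ this function has no zeros in $(0,\infty]$ and equals $b(0)$ at $k=0$. So the second claim follows from Lemma~\ref{lem:Wiener}. If $b(0)=0$, then $B(0,x)=\OO(1/\log x)$ as $x\to\infty$ by \eqref{tail}, and hence
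\[
\phi(0,x)=\sqrt x\,\big(A(0,x)+B(0,x)(N(0)+\log x)\big)=\OO(\sqrt x).\qedhere
\]
\end{proof}

\section{Dispersive decay}

We first recall the eigenfunction expansion of $H$. It is standard, but we include the derivation in order to check the normalization. Let $P_{\alpha,\beta}$ be the spectral projection of $H$ for the interval $(\alpha^2,\beta^2)$, where $0<\alpha<\beta<\infty$.

\begin{lemma}\label{lem:kernel}
The operator $\E^{-\I tH}P_{\alpha,\beta}$ has the kernel
\begin{equation}\label{kernel}
\int_\alpha^\beta\E^{-\I tk^2}\,\frac{k\,\phi(k,x)\phi(k,y)}{|F(k)|^2}\,dk,
\end{equation}
and $P_{\alpha,\beta}\to P_c(H)$ strongly as $\alpha\to0$ and $\beta\to\infty$.
\end{lemma}

\begin{proof}
The potential $q(x)-\frac1{4x^2}$ is integrable near $\infty$. Hence, for $\im k\ge0$ and $k\ne0$, there is a Jost solution with $f(k,x)\sim\E^{\I kx}$ and $f'(k,x)\sim\I k\E^{\I kx}$ as $x\to\infty$, and $f$, $f'$ are jointly continuous (cf.\ \cite[Sect.~9.7]{tschroe}). For $\re k>0$, the functions $u$ and $v$ are analytic in $k$ and bounded on bounded $x$-intervals, locally uniformly in $k$. Iterating \eqref{Volt} pointwise therefore extends $\phi$ and $\phi'$ analytically to $\re k>0$, and $\phi$ remains a solution satisfying \eqref{bc}.

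For $k$ in the open first quadrant, the kernel of $(H-k^2)^{-1}$ is thus
\[
G(k,x,y)=G(k,y,x)=\frac{\phi(k,x)f(k,y)}{\omega(k)},\quad x\le y,\qquad\omega:=W(f,\phi).
\]
For $k>0$, $\phi$ is real and $W(f^*,f)=2\I k$, so $k\phi=\im(\omega^*f)$. Comparing amplitudes with \eqref{rep} as $x\to\infty$ gives $|\omega(k)|^2=\frac{2k}\pi|F(k)|^2\neq0$. Hence $G$ extends continuously to $k>0$, where
\[
\frac{2k}\pi\im G(k,x,y)=\frac{2k^2}{\pi}\,\frac{\phi(k,x)\phi(k,y)}{|\omega(k)|^2}=\frac{k\,\phi(k,x)\phi(k,y)}{|F(k)|^2}.
\]
Stone's formula, tested on $C_c(\R_+)$, now yields \eqref{kernel} and shows that the spectrum in $(0,\infty)$ is absolutely continuous. The spectrum in $(-\infty,0)$ is discrete, since $\tau$ is limit circle at $0$ and its potential is integrable near $\infty$. So $P_c(H)$ is the spectral projection for $(0,\infty)$.
\end{proof}

\subsection{The non-resonant case}\label{sec:nonres}

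\begin{proof}[Proof of Theorem~\ref{Main}]
Put $m(k,x)=h(kx)F(k,x)^*/L(k)$ and $r=L/F$. By Lemmas~\ref{lem:five} and~\ref{lem:F},
\begin{equation}\label{mr}
\sup_{x>0}\|m(\cdot,x)\|<\infty,\qquad r\in\cA.
\end{equation}
By \eqref{rep},
\[
\frac{k\,\phi(k,x)\phi(k,y)}{|F(k)|^2}=|r(k)|^2\,\re\big(\E^{\I kx}m(k,x)\big)\re\big(\E^{\I ky}m(k,y)\big).
\]
The right-hand side is a sum of four terms. Each is $\E^{\I k(\pm x\pm y)}$ times an element of $\cA$ whose norm is bounded independently of $x$ and $y$. By Lemma~\ref{lem:vdC}, the kernel \eqref{kernel} is bounded by $C|t|^{-1/2}$, uniformly in $x$, $y$, $\alpha$, and $\beta$. Therefore
\[
|\langle\psi_1,\E^{-\I tH}P_{\alpha,\beta}\psi_2\rangle|\le C|t|^{-1/2}\|\psi_1\|_{L^1}\|\psi_2\|_{L^1},\qquad\psi_1,\psi_2\in C_c(\R_+).
\]
Letting $\alpha\to0$ and $\beta\to\infty$ gives \eqref{full}.
\end{proof}

\subsection{The resonant case}\label{sec:res}

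\begin{proof}[Proof of Theorem~\ref{thm:res}]
The preceding proof works whenever $b(0)\ne0$, so assume $b(0)=0$. It suffices to verify \eqref{mr} for $m(k,x)=h(kx)F(k,x)^*$ and $r=1/F$, since the rest of that proof is then unchanged. The function $\eta(k)=(1+\E k)^{-1}$ lies in $\cA$ by Lemma~\ref{lem:Polya}. From $kL'(k)=-\eta(k)$ we get
\begin{equation}\label{Leta}
L(k)-L(kx)=\int_1^x\eta(ks)\,\frac{ds}s,\qquad k>0,\quad0<x\le\infty.
\end{equation}

\emph{Step (i): $Lb\in\cA$ and $1/F\in\cA$.}
Write $Df(k)=(f(k)-f(0))/k$, so that $D(f_1f_2)=f_1Df_2+f_2(0)Df_1$. We have $DJ_0,DN\in\cA$ by \eqref{Poisson} and the identity $(\E^{\I kp}-1)/k=\I\int_0^p\E^{\I ks}ds$. Also $k^{-1}\log(1+\E k)=\E\int_0^1\eta(ks)\,ds$ lies in $\cA$. By dilation and \eqref{v},
\[
\|Du(\cdot,x)\|+\|Dv(\cdot,x)\|\le C(1+x)w(x),\qquad\|DM(\cdot,x)\|\le C(1+x)w(x)^2.
\]
For each $k>0$, $DZ$ is the unique solution of
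\[
DZ(k,x)=\int_0^x\big(DM(k,y)\,Z(0,y)+M(k,y)\,DZ(k,y)\big)q(y)\,dy.
\]
Iterating this equation in $\cA^2$, as in Lemma~\ref{lem:AB}, gives $\|DB(\cdot,x)\|\le C(1+x)$.

Let $T=b-B$. Since $b(0)=0$,
\[
b(k)=k\,DB(k,x)+T(k,x)-T(0,x).
\]
Multiply by $\eta(ks)$ with $s\ge1$, use $k\eta(ks)=(1-\eta(ks))/(\E s)$, and choose $x=\sqrt s$. Then \eqref{tail} yields
\[
\|\eta_sb\|\le Cs^{-1/2}+C\int_{\sqrt s}^\infty y\log(1+y)|q(y)|\,dy.
\]
By Fubini's theorem and \eqref{hyp}, this is integrable over $(1,\infty)$ against $ds/s$. So \eqref{Leta} with $x=\infty$ shows that $Lb=b+\int_1^\infty\eta_sb\,\frac{ds}s$ lies in $\cA$ and vanishes at $0$. Thus $F\in\cA$, and $F(0)=a(0)\ne0$ by Lemma~\ref{lem:AB}~(ii). Lemma~\ref{lem:Wiener} gives $1/F\in\cA$.

\emph{Step (ii): the bound for $m$.}
Only the term $Lh_xB(\cdot,x)$ needs attention. With $\rho(k)=(1+\I/k)^{-1/2}$ as before, $L\rho$ is bounded, and $(L\rho)''$ is $\OO(k^{-3/2}|\log k|)$ at $0$ and $\OO(k^{-3})$ at $\infty$. Hence $L\rho\in\cA$ by Lemma~\ref{lem:Polya}. Writing $L\rho_x=(L\rho)_x+(L-L_x)\rho_x$ and using \eqref{Leta}, we get $\|L\rho_x\|\le C(1+|\log x|)$. Then \eqref{Hankel} gives
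\[
\|Lh_x\|\le C\int_0^\infty\frac{\E^{-s}}{\sqrt s}\Big(1+\Big|\log\frac{2x}s\Big|\Big)ds\le C(1+|\log x|).
\]
For $x\le1$ this suffices, because $\|B(\cdot,x)\|\le C\sqrt x$ by \eqref{B}. For $x\ge1$ we write
\[
Lh_xB(\cdot,x)=h_x\,(Lb)-(Lh_x)\,T(\cdot,x),
\]
which is bounded in $\cA$ by Step~(i) and \eqref{tail}.
\end{proof}

\appendix

\section{The van der Corput lemma and the Wiener algebra}\label{app:W}

The first lemma is the quadratic case of \cite[Lemma~5.4]{EKMT}.

\begin{lemma}\label{lem:vdC}
There is an absolute constant $C$ such that
\[
\Big|\int_\alpha^\beta\E^{-\I tk^2+\I kp}a(k)\,dk\Big|\le C|t|^{-1/2}\|a\|
\]
for all $a\in\cA$, $p\in\R$, $t\ne0$, and $0\le\alpha<\beta<\infty$.
\end{lemma}

\begin{proof}
For $a=1$, complete the square and use that the Fresnel integral $\int_0^R\E^{\I s^2}ds$ is bounded in $R$. The resulting bound does not depend on $p$. The general case then follows from \eqref{defA} and Fubini's theorem.
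\end{proof}

Wiener's lemma on the line (see \cite[Chapter~VIII]{katz}) states the following. If a function is given by \eqref{defA} on all of $\R$, has no zeros, and $c\ne0$, then its reciprocal has the same form. The half-line version is a direct consequence.

\begin{lemma}\label{lem:Wiener}
If $a\in\cA$ has no zeros in $[0,\infty]$, then $1/a\in\cA$.
\end{lemma}

\begin{proof}
Extend $a$ to $\R$ by \eqref{defA}. Since $c\neq0$, its zeros form a compact subset of $(-\infty,0)$. Choose a nonnegative $\chi\in C_c^\infty((-\infty,0))$ which is positive on this set. Wiener's lemma applies to $|a|^2+\chi$, and $1/a=a^*/(|a|^2+\chi)$ on $[0,\infty)$.
\end{proof}

The last lemma is a familiar form of P\'olya's criterion \cite{polya}.

\begin{lemma}\label{lem:Polya}
If $a\in C^2((0,\infty))$ is bounded and $\int_0^\infty k|a''(k)|\,dk<\infty$, then $a\in\cA$.
\end{lemma}

\begin{proof}
The function $\Lambda(k)=\max(1-|k|,0)$ is the Fourier transform of the Fej\'er kernel. By dilation invariance,
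\[
\tilde a(k):=\int_0^\infty\Lambda(k/s)\,s\,a''(s)\,ds=\int_k^\infty(s-k)a''(s)\,ds
\]
belongs to $\cA$. The difference $a-\tilde a$ is bounded and has second derivative zero, so it is constant.
\end{proof}

\section{Bessel functions}\label{app:B}

We use $H_0^{(1)}=J_0+\I Y_0$, the Wronskian $W(J_0,Y_0)(k)=2/(\pi k)$, and three integral representations for $k>0$. The first two are \cite[(10.9.1), (10.9.5)]{dlmf} after the substitution $p=\cos\theta$:
\begin{equation}\label{Poisson}
\begin{split}
J_0(k)&=\frac1\pi\int_{-1}^1\frac{\E^{\I kp}}{\sqrt{1-p^2}}\,dp,\\
\frac\pi2Y_0(k)-\log(k)J_0(k)&=\frac1\pi\int_{-1}^1\E^{\I kp}\,\frac{\gamma+\log(2(1-p^2))}{\sqrt{1-p^2}}\,dp.
\end{split}
\end{equation}
Here $\gamma$ is Euler's constant. The third is Hankel's integral \cite[\S6.12]{Wat}, with the principal branch of the root:
\begin{equation}\label{Hankel}
\sqrt k\,\E^{-\I k}H_0^{(1)}(k)=\frac{\sqrt2}{\pi}\,\E^{-\I\pi/4}\int_0^\infty\frac{\E^{-s}}{\sqrt s}\Big(1+\frac{\I s}{2k}\Big)^{-1/2}ds.
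\end{equation}

\end{document}
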